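# Intervals of nonfinitely based varieties in exponential and combinatorial algebra

Claude

*Autonomous unpublished manuscript*

**Abstract.** Alsulami and Jackson found a five-element algebra **B** that satisfies all identities of the natural numbers with addition, multiplication, exponentiation, binomial coefficients and factorial, and has no finite identity basis. We show that if the signature contains exponentiation or binomial coefficients, there is a finite model **A** such that *no variety between that of* **A** *and that of the natural numbers* can be axiomatised in finitely many variables. In particular, the identities of the natural numbers with binomial coefficients have no finite basis. This solves the problem of McNulty and Shallon in the form given by Alsulami and Jackson. We also show, in every signature they consider, that every finite model whose variety contains **B** is nonfinitely based.

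## 1. Introduction

Let $\mathbb N=\{1,2,\dots\}$, $\mathbb N_0=\mathbb N\cup\{0\}$ and
$$\Sigma=\{+,\ \cdot,\ \uparrow,\ ©,\ !,\ \exp_2,\ 0,\ 1\}.$$
Here $x\uparrow y=x^y$ with $0^0=1$, $x\mathbin{©}y=\binom{x+y}{y}$ and $\exp_2(x)=2^x$. For $\tau\subseteq\Sigma$, let $\mathbf N_\tau$ be the $\tau$-algebra on $\mathbb N_0$ if $0\in\tau$, and on $\mathbb N$ otherwise. A *model* is a member of the variety $\mathsf V(\mathbf N_\tau)$.

Write $\mathrm{Id}_k(\mathbf A)$ for the identities of $\mathbf A$ in at most $k$ variables. A variety has *infinite rank* if there is no $k$ for which it can be defined by identities in at most $k$ variables. Such a variety has no finite basis.

### Known results

* The main theorem of Alsulami and Jackson [1, Theorem 3.2] gives a five-element model $\mathbf B$ whose reduct $\mathbf B_\tau$ is nonfinitely based whenever $\{+,\cdot,0,1\}\subseteq\tau\subseteq\Sigma$. Without $0$, a four-element subreduct $\mathbf B^-$ suffices. Their proof, which builds on the semiring $S_7$ of Jackson, Ren and Zhao [8], gives infinite rank. As they point out, it does not decide whether $\mathbf N_\tau$ itself is finitely based.
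* Wang, Yin and Wang [10] and Yue and Shao [12] proved that every finite additively idempotent semiring whose variety contains $S_7$ is nonfinitely based, in the signature $\{+,\cdot\}$.
* For Tarski's signature $\{+,\cdot,\uparrow,1\}$, Wilkie [11] showed that the high school identities are incomplete. Gurevič [6] showed that there is no finite basis, and Di Cosmo and Dufour [3] added the constant $0$. Gurevič's witnesses have one variable, so they do not give infinite rank. Alsulami, Jackson and Kinyon [2] showed that this variety has continuum many subvarieties.
* McNulty and Shallon [9] posed the analogue of Tarski's problem for the combinatorial operations. It is formulated in [1] for the signature $\Sigma\setminus\{\uparrow\}$, with a finite list of candidate axioms. To my knowledge it has remained open.

### New results

**Theorem 1.** *Let $\{+,\cdot,1\}\subseteq\tau\subseteq\Sigma$, and suppose that $\tau$ contains $©$ or $\uparrow$. There is an explicit finite model $\mathbf A$ such that every variety $\mathcal W$ with*
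$$\mathsf V(\mathbf A)\subseteq\mathcal W\subseteq\mathsf V(\mathbf N_\tau)$$
*has infinite rank. If $©\in\tau$, then $\mathbf A$ can be taken to be the $\tau$-reduct of one fixed $66$-element algebra.*

Thus the single nonfinitely based variety of [1] is replaced by an entire interval, reaching from a finite model up to the natural numbers. The top of the interval gives the following.

**Corollary 2.** *For these signatures, $\mathsf V(\mathbf N_\tau)$ has infinite rank. In particular:*

1. *$\langle\mathbb N_0;+,\cdot,©,!,\exp_2,0,1\rangle$ has no finite identity basis, so the candidate axioms in [1, Appendix B] are incomplete.*
2. *The identities of $\langle\mathbb N;+,\cdot,\uparrow,1\rangle$ have no basis, finite or infinite, in a bounded number of variables.*

Our second theorem strengthens the theorem of [1] for the algebra $\mathbf B$ itself, in all signatures. The case $\mathbf M=\mathbf B_\tau$ is the nonfinite basis theorem of [1].

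**Theorem 3.** *Let $\{+,\cdot\}\subseteq\tau\subseteq\Sigma$. Let $\mathbf M$ be any finite model whose variety contains $\mathbf B_\tau$ (or $\mathbf B^-_\tau$, if $0\notin\tau$). Then $\mathsf V(\mathbf M)$ has infinite rank.*

The conclusion of Theorem 1 fails for $\{+,\cdot,0,1\}$ and $\{+,\cdot,\exp_2,0,1\}$, where $\mathbf N_\tau$ is finitely based (Henson and Rubel [7]; see [1, §1.2]). We do not decide whether it holds when $\tau$ contains $!$ but neither $©$ nor $\uparrow$.

Apart from basic algebra and equational logic, the proofs use one external result: *some o-minimal expansion of the real exponential field defines the gamma function on $(0,\infty)$* (van den Dries and Speissegger [4]).

## 2. Removing the constant 0

Put $\Sigma_+=\Sigma\setminus\{0\}$. Everything in this section also holds with $©$ omitted.

For a $\Sigma_+$-algebra $\mathbf M$, let $\mathbf M^0$ be the $\Sigma$-algebra obtained by adjoining a new element $0$ and setting, for $x\in M\cup\{0\}$ and $y\in M$,
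$$0+x=x+0=x,\qquad 0x=x0=0^y=0,\qquad x^0=x\mathbin{©}0=0\mathbin{©}x=0!=\exp_2(0)=1.$$
In particular $\mathbf N_\Sigma=(\mathbf N_{\Sigma_+})^0$.

**Lemma 4.** *(a) If $\mathbf M$ is a model, so is $\mathbf M^0$.*

*(b) A $0$-free identity that does not follow from $\mathrm{Id}_k(\mathbf M)$ does not follow from $\mathrm{Id}_k(\mathbf M^0)$.*

*Proof.* Given a term $s$ and a set $Z$ of variables, replace the variables in $Z$ by $0$. Apply the displayed rules from the leaves upwards, treating the other variables as nonzero. The result $s_Z$ is $0$ or a $0$-free term, and does not depend on $\mathbf M$. We have $\mathbf M^0\models s\approx t$ if and only if, for each $Z$, either $s_Z=t_Z=0$, or both are $0$-free and $\mathbf M\models s_Z\approx t_Z$.

This gives (a). It also shows that $\mathbf M_1\models\mathrm{Id}_k(\mathbf M)$ implies $\mathbf M_1^0\models\mathrm{Id}_k(\mathbf M^0)$. Choosing $\mathbf M_1$ to fail the given identity proves (b). ∎

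For Tarski's signature, the next lemma is noted in [2]. The passage to the reals follows [1, Appendix A].

**Lemma 5.** *Every $0$-free identity true in $\mathbb N$ is true in $\mathbb N_0$.*

*Proof.* Interpret terms on $(0,\infty)$, using $x!=\Gamma(x+1)$ and $x\mathbin{©}y=(x+y)!/(x!\,y!)$. Term functions are analytic and definable in an o-minimal structure. So if all variables but one are fixed, two terms that agree at infinitely many points agree on an interval, and hence everywhere. Treating the variables one at a time, we see that every identity of $\mathbb N$ holds on $(0,\infty)$.

Fix an assignment in $\mathbb N_0$, and let $w_0$ be the value of a term $w$. Let $w_\varepsilon$ be its value when the zero entries of the assignment are replaced by $\varepsilon>0$. We claim that there are $\delta,c>0$ such that, for small $\varepsilon$,
$$w_\varepsilon=w_0+O(\varepsilon^\delta),\qquad w_\varepsilon\ge\varepsilon^c.$$
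We use induction on $w$. The lower bound is automatic if $w_0\ge1$, and is preserved by sums and products. Every operation is smooth at the relevant point, except for a power $b^g$ with $b_0=0$.

In that case, if $g_0\ge1$, then $b_\varepsilon^{g_0+1}\le b_\varepsilon^{g_\varepsilon}\le b_\varepsilon^{1/2}$, which gives both estimates. If $g_0=0$, then $g_\varepsilon\log b_\varepsilon=O(\varepsilon^\delta|\log\varepsilon|)$, so $b_\varepsilon^{g_\varepsilon}=1+O(\varepsilon^{\delta/2})$. This proves the claim. Now let $\varepsilon\to0$. ∎

## 3. The finite algebras

As in [1, 5], our algebras are quotients of algebras of term functions.

### The algebra $\mathbf D(K,d)$

Let $\mathcal F$ be the $\Sigma_+$-algebra of functions $\{2,3,\dots\}\to\mathbb N_0$ generated by the identity function $T$ and all constant functions, including $0$. It is a model by Lemma 5.

Call an application of an operation *proper* if no argument is $0$ and it is not a power with base $1$. The value of a proper application is at least each of its arguments. By induction, every nonconstant $f\in\mathcal F$ satisfies $f\ge T$, and either is a polynomial with nonnegative rational coefficients or grows faster than every polynomial.

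Put $\deg f=\infty$ in the latter case. For proper applications with a nonconstant argument, and constant $c$, we have
$$\deg(f+g)=\max(\deg f,\deg g),\qquad \deg(fg)=\deg f+\deg g,$$
$$\deg f^c=\deg(f\mathbin{©}c)=\deg(c\mathbin{©}f)=c\deg f.$$
All other such applications have degree $\infty$, since their values are at least $2^T$ or $T!$.

For $K>d\ge1$, partition $\mathcal F$ into the following classes:

* the singletons $\{0\},\dots,\{K-1\}$;
* the class of all constants $\ge K$;
* for each $1\le j\le d$, the class $p_j$ of functions of degree $j$;
* the class of functions of degree greater than $d$.

The preceding facts show that this is a congruence. Denote the quotient by $\mathbf D(K,d)$. It is a model with $K+d+2$ elements. Its element $\{0\}$ is not named by a constant symbol, and is distinct from the new zero of $\mathbf D(K,d)^0$.

### The algebra $\mathbf E(K,d)$

Now omit $©$, and let $\mathcal F'$ be the corresponding algebra of functions. Let $e$ be the set of nonconstant functions $\lambda_1^T+\dots+\lambda_r^T$ with $\lambda_i\in\mathbb N$.

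**Lemma 6.** *A proper application in $\mathcal F'$ has its value in $e$ exactly when it has one of these forms:*

* *$f+g$ or $fg$, where each of $f,g$ is constant or in $e$, and not both are constant;*
* *$f^c$, where $f\in e$ and $c$ is constant;*
* *$c^g$ or $\exp_2(g)$, where $g\in p_1$ and $c$ is constant.*

*Proof.* Call $f$ *tame* if it is a nonempty finite sum of functions $T^j\lambda^T$ with $j\in\mathbb N_0$ and $\lambda\in\mathbb N$. Such a representation is unique, by linear independence. Call $f$ *wild* if $f(T)^{1/T}\to\infty$.

A proper application with a wild argument is wild. For tame arguments, the following are wild:

* $f^g$ with both $f$ and $g$ nonconstant;
* $f!$ with $f$ nonconstant;
* $c^g$ and $\exp_2(g)$ with $g$ nonconstant and $g\notin p_1$.

All remaining proper applications are tame. Hence every nonzero member of $\mathcal F'$ is tame or wild.

If a tame function has a summand with $j\ge1$, then so do its positive constant powers and its sums and products with tame functions. This leaves only the listed forms, and their values do lie in $e$. ∎

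Consequently, splitting $e$ off from the last class of our partition gives a congruence on $\mathcal F'$. Its quotient $\mathbf E(K,d)$ is a finite model in the signature $\Sigma_+\setminus\{©\}$.

### The algebra $\mathbf B^-$

We recall $\mathbf B^-=\{1,2,a,\infty\}$ from [1]. Its subalgebra $\{1,2\}$ is $\mathbb N$ with all integers $\ge2$ identified. Addition and multiplication are commutative, and
$$1x=x^1=x,\qquad 1^x=1,\qquad a+a=2a=a.$$
Every other application with an argument in $\{a,\infty\}$ has value $\infty$. The five-element algebra is $\mathbf B=(\mathbf B^-)^0$.

### Reduced terms

From now on terms are $0$-free, and we allow a constant symbol for each positive integer. A term is *reduced* if its variable-free subterms are constant symbols and none of the following rules applies to it:
$$1^w\to1,\qquad w^1,\ 1\cdot w,\ w\cdot1\to w,\qquad w\mathbin{©}1,\ 1\mathbin{©}w\to w+1,\qquad \exp_2(w)\to2^w.$$
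Working from the leaves upwards turns any term into a reduced term that is equivalent to it in every model. A reduced term is *nonconstant* if it contains a variable.

If all variables have values $\ge2$, then every reduced term other than $1$ has value $\ge2$, so all applications in it are proper. In particular, when each variable is assigned $T$ or $2$, a subterm has nonconstant value exactly when it contains a variable assigned $T$.

A *$k$-step for $\mathbf A$* is a pair of reduced terms
$$w=C[s^\sigma],\qquad w'=C[t^\sigma]. \tag{1}$$
Here $C$ is a context with one hole, $s\approx t\in\mathrm{Id}_k(\mathbf A)$, the terms $s,t$ are reduced and contain the same variables, and the substitution $\sigma$ sends each of these variables to a nonconstant term.

**Lemma 7.** *Let $\mathbf A$ be $\mathbf D(K,d)$, $\mathbf E(K,d)$ or $\mathbf B^-$. If $L,R$ are reduced and $L\approx R$ follows from $\mathrm{Id}_k(\mathbf A)$, then $L$ and $R$ are joined by a chain of $k$-steps.*

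*Proof.* First, reduced terms that are equal in $\mathbf A$ contain the same variables. To see this, assign $T$ (or $a$, in $\mathbf B^-$) to one variable and $2$ to the others.

By completeness of equational logic, $L$ and $R$ are joined by replacements $C[s^\sigma]\to C[t^\sigma]$ with $s\approx t\in\mathrm{Id}_k(\mathbf A)$. We reduce every term in this chain. For a given replacement, first reduce each $\sigma(z)$. Whenever the result is a constant, substitute that constant for $z$ in $s\approx t$. Then reduce $s$ and $t$. Now $s^\sigma$ and $t^\sigma$ are reduced.

If they are nonconstant, reduce $C$, treating its hole as a variable. Either the hole disappears and the two terms coincide, or we obtain a $k$-step.

If they are constants, note that $\mathbf A$ identifies no other integer with $1$. The two reductions therefore proceed in parallel. Their results coincide or differ in one pair of constants that are equal in $\mathbf A$, which is again a $k$-step. ∎

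The next lemma lets a fixed finite algebra control polynomials in arbitrarily many variables.

**Lemma 8.** *Let $s,t$ be reduced terms that are equal in $\mathbf D(K,d)$ or $\mathbf E(K,d)$. Fix some variables at values in $\mathbb N_0$ and call the others free. Suppose that $s$ then defines a polynomial of degree at most $d$ with nonnegative coefficients.*

*(a) If all fixed values are $2$, then $t$ has no free variable in an exponent or under a factorial, and no $©$-subterm with free variables in both arguments.*

*(b) Suppose that $t$ also defines a polynomial with nonnegative coefficients, and that $s<K$ at all nonnegative integer points with coordinate sum at most $d$. Then the two polynomials are equal.*

*Proof.* Assign $T$ to every free variable. Then $s$, and hence $t$, has degree at most $d$. Any configuration excluded in (a) would give $t$ infinite degree.

In (b), nonnegativity shows that $t$ has total degree at most $d$. Since integers below $K$ form singleton classes, $s$ and $t$ agree at all nonnegative integer points with coordinate sum at most $d$. By Newton interpolation, these values determine a polynomial of total degree at most $d$. ∎

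## 4. Binomial coefficients

Put $\mathbf D=\mathbf D(59,4)$, which has $65$ elements. Define
$$g(x,y)=x\,(y\mathbin{©}2)+yy\,(x\mathbin{©}2)+2xxy.$$
Since $x\mathbin{©}2=(x^2+3x+2)/2$, we have $g(x,y)=x+y^2+h(x,y)$, where
$$h(x,y)=\tfrac32xy+2x^2y+2xy^2+\tfrac12x^2y^2$$
is symmetric. For $n\ge6$, with indices modulo $n$, put
$$L_n=\sum_i g(x_i,x_{i+1}),\qquad R_n=\sum_i g(x_{i+1},x_i).$$
Both terms define the polynomial
$$f=\sum_i\bigl(x_i+x_i^2+h(x_i,x_{i+1})\bigr).$$
Thus $L_n\approx R_n$ holds in $\mathbb N_0$.

**Proposition 9.** *If $k\ge1$ and $n>5k$, then $L_n\approx R_n$ does not follow from $\mathrm{Id}_k(\mathbf D)$.*

*Proof.* Call a reduced term $w$ *good* if $\mathbf D\models w\approx L_n$. We attach to each good term an orientation of the $n$-cycle, and show that $k$-steps preserve it. Distances between variables are measured in this cycle.

**Good terms define $f$.** Consider points whose nonzero coordinates are $(4)$, $(3,1)$, $(2,2)$, $(2,1,1)$ or $(1,1,1,1)$. The largest values of $f$ at such points are respectively $20,47,58,44,26$. Hence $f<59$ whenever the coordinate sum is at most $4$.

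By Lemma 8(a), a good term is built from variables and constants by sums, products, and the operations $r^c$, $r\mathbin{©}c$, $c\mathbin{©}r$ with constant $c\ge2$. By Lemma 8(b), it defines $f$.

Every subterm defines a polynomial with nonnegative coefficients that involves all its variables. Each of its monomials divides a monomial of $f$. So, in a product of two nonconstant subterms, every variable of one factor is within distance $1$ of every variable of the other. For $r^c$, $r\mathbin{©}c$ and $c\mathbin{©}r$, the same reasoning applies to two copies of $r$. This gives:

> $(*)$ If a subterm of a good term contains two variables at distance greater than $2$, then the only operations above it are sums and multiplications by constants $\ge2$.

**The orientation.** Treat the outermost $©$-subterms of a good term $w$ as atoms and multiply out, writing integer multiples as repeated sums. This expresses $w$ as a sum of *pieces* $\mu\Theta$, where $\mu$ is a monomial with coefficient $1$ and $\Theta$ is a possibly empty product of atoms.

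Each $\Theta$ has a positive integer constant term. Since $f$ has constant term $0$, no piece has $\mu=1$. Since $x_i$ has coefficient $1$ in $f$, exactly one piece has $\mu=x_i$. Call this piece $P_i$.

If a product of atoms involves two distinct variables $y,z$, it has a monomial divisible by $yz$. No monomial of $f$ is divisible by $x_{i-1}x_ix_{i+1}$. Hence $P_i$ involves at most one of $x_{i-1},x_{i+1}$.

The coefficient of $x_ix_{i+1}$ in $f$ is $3/2$, while pieces with $\deg\mu\ge2$ contribute integers to it. Therefore $P_i$ involves $x_{i+1}$, or $P_{i+1}$ involves $x_i$.

There are $n$ edges, and each of the $n$ pieces $P_i$ accounts for at most one. So each accounts for exactly one, and no edge is counted twice. It follows that either every $P_i$ involves $x_{i+1}$, or every $P_i$ involves $x_{i-1}$. Call $w$ *forward* or *backward* accordingly. The term $L_n$ is forward and $R_n$ is backward.

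**Summands.** The *summands* of a term are obtained by repeatedly splitting it at an outermost $+$. Let $r_i$ be the summand of $w$ that produces $P_i$. Any good term having $r_i$ as a summand has the same orientation as $w$.

The term $r_i$ has zero constant term and contains the monomial $x_i$, so it is neither a $©$-term nor a power. It is not a product with a constant factor $\ge2$, since $P_i$ occurs only once. It is therefore $x_i$ or a product of two nonconstant terms. In either case, all variables of $r_i$ are within distance $2$ of $x_i$.

**Invariance.** Consider a $k$-step (1) with $w$, and hence $w'$, good. We show that some $r_i$ is also a summand of $w'$.

Suppose first that some operation above the hole is not $+$. Then only one summand of $w$ changes. That summand is $r_i$ for at most five indices $i$, so some $r_i$ survives.

Now suppose that only sums lie above the hole. For each variable $z$ of $s$, there are at most five indices $i$ such that all variables of $\sigma(z)$ are within distance $2$ of $x_i$. Since $n>5k$, we can choose $i$ for which this holds for no $z$.

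If $r_i$ is a summand of the context, it survives. Otherwise it is a summand of $q^\sigma$ for some summand $q$ of $s$. If $q$ were not a variable, then $r_i=q^\sigma$ would contain some $\sigma(z)$, contrary to the choice of $i$. Thus $r_i$ is a summand of some $\sigma(z)$.

This $\sigma(z)$ contains $x_i$ and a variable at distance greater than $2$ from it. It occurs in $w'$, because $z$ occurs in $t$. By $(*)$, only sums and constant multiples lie above that occurrence. A constant multiple would duplicate $P_i$, so there are only sums. Hence $r_i$ is a summand of $w'$.

So $k$-steps preserve orientation, and Lemma 7 completes the proof. ∎

## 5. Exponentiation

In this section the signature omits $©$, and $\mathbf E=\mathbf E(10^{71},24)$. We make no attempt to minimise its size. Our identities have the shape of Wilkie's identity [11]. The new ingredient is a polynomial factorisation that cannot be witnessed by boundedly many polynomials with nonnegative coefficients.

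### The identities

For $n\ge2$, take variables $x_1,y_1,\dots,x_n,y_n$ and put
$$G=\sum_i(x_i+y_i),\qquad H=G^2+x_1^2,\qquad F=\tfrac12\Bigl(G^2+3\sum_i(x_i-y_i)^2\Bigr),$$
$$P=FG,\qquad Q=FH.$$
In $F$, each square has coefficient $2$, each $x_iy_i$ has coefficient $-2$, and each other quadratic monomial has coefficient $1$. So $F$ is a primitive quadratic form of rank $n+1\ge3$, and is irreducible over $\mathbb Z$. Also, $G$ is irreducible and does not divide $H$.

Multiplying out, we find that a cubic monomial has coefficient $0$ in $P$ if it is divisible by some $x_iy_i$, and coefficient $2$ or $3$ otherwise. In $Q=GP+x_1^2F$, each negative term $-2x_1^2x_iy_i$ is offset by $y_i$ times the $x_1^2x_i$ term of $P$. Thus $G,H,P,Q$ all have coefficients in $\mathbb N_0$. Write them as reduced terms using only sums and products, and put
$$L=(G^u+H^u)^v\,(P^v+Q^v)^u,\qquad R=(P^u+Q^u)^v\,(G^v+H^v)^u.$$
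On $\mathbb N_0$, both terms equal $F^{uv}(G^u+H^u)^v(G^v+H^v)^u$.

**Proposition 10.** *If $n>4^{k+10}$, then $L\approx R$ does not follow from $\mathrm{Id}_k(\mathbf E)$.*

The proof needs three lemmas.

**Lemma 11.** *Suppose that $P=\sum_{j=1}^m\ell_jq_j$, where the $\ell_j$ are linear forms and all $\ell_j,q_j$ have nonnegative coefficients. Then $n\le4^m$.*

*Proof.* Otherwise there are $i\ne i'$ such that $x_i,x_{i'}$ occur in exactly the same forms $\ell_j$, and so do $y_i,y_{i'}$. The monomial $x_i^2y_{i'}$ occurs in $P$, and hence in some $\ell_jq_j$.

If $x_i$ occurs in $\ell_j$ and $x_iy_{i'}$ in $q_j$, then $x_{i'}x_iy_{i'}$ occurs in $P$. If $y_{i'}$ occurs in $\ell_j$ and $x_i^2$ in $q_j$, then $y_ix_i^2$ occurs in $P$. Both are impossible. ∎

### Terms equal to $L$ in $\mathbf E$

Call every variable other than $u,v$ *ordinary*. Write $w[a,b]$ for the function obtained from a term $w$ by setting $u=a$ and $v=b$.

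For $a,b\in\{0,1,2\}$, the polynomial $L[a,b]$ has degree at most $24$. Each coefficient is at most the value of $L[a,b]$ at a $0$–$1$ point with at most $24$ ones. At such a point $F\le1152$, $G\le24$ and $H\le577$. So every coefficient is at most $1200^{12}<10^{37}$.

Call a polynomial *small* if it has degree at most $24$ and coefficients in $[0,10^{37}]$. At nonnegative points with coordinate sum at most $24$, a small polynomial has value at most $10^{37}\cdot25^{24}<10^{71}$. Hence Lemma 8(b) applies in $\mathbf E$ to small polynomials in any number of variables.

A reduced term $w$ is *admissible* if it satisfies the following conditions.

* **(A1)** There are no factorials. Ordinary variables never occur in exponents, while $u,v$ occur only in exponents. Each exponent is built by sums and products and equals $\alpha+\beta u+\gamma v+\delta uv$ for some $\alpha,\beta,\gamma,\delta\in\mathbb N_0$. No variable occurs in both the base and the exponent of one power.
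* **(A2)** $w[0,0]=1$ and $w[0,1]=w[1,0]=2$.

Under (A1), every $w[a,b]$ is a polynomial with coefficients in $\mathbb N_0$. In this section, call a reduced term *good* if $\mathbf E\models w\approx L$.

**Lemma 12.** *A good term $w$ is admissible, and $w[a,b]=L[a,b]$ for $a,b\in\{0,1,2\}$.*

*Proof.* By Lemma 8(a), with $u=v=2$, no ordinary variable occurs in an exponent or under a factorial.

Now assign $T$ to $u$ and $2$ to all other variables. Then $L$, and hence $w$, has value in $e$. Follow the path from the root of $w$ to an occurrence of $u$. By Lemma 6, the path passes through sums, products and bases of powers with $u$-free exponents, until it enters an exponent with value in $p_1$ and $u$-free base. This must happen, since $T\notin e$. After that, the path passes only through sums and products, since any other operation would give degree at least $2$.

The same holds for $v$. Together these facts give (A1). Lemma 8(b) now gives the stated equalities, and they include (A2). ∎

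Let $w$ be any admissible term. Rewrite each power $b^{\alpha+\beta u+\gamma v+\delta uv}$ as
$$b^\alpha\,(b^u)^\beta\,(b^v)^\gamma\,((b^u)^v)^\delta,$$
writing constant powers as products and omitting empty products. The result is built from ordinary variables and positive constants by sums, products and the two *operators* $(\ )^u$ and $(\ )^v$. By (A1), neither operator is nested inside itself.

Regard this expression as a polynomial, with coefficients in $\mathbb N_0$, in the ordinary variables and the outermost operator subterms. Those subterms equal $1$ at $u=v=0$. Since $w[0,0]=1$, the expression is a single product of them. Thus
$$w=X^vY^u,$$
where $X$ is the product of the arguments of the outermost $v$-operators, and $Y$ is defined likewise for $u$.

The expression $X$ contains no $v$-operator. Multiplying out gives $X=\sum_jc_jX_j^u$. Here the $c_j$ are nonzero polynomials with coefficients in $\mathbb N_0$, and each $X_j$ is a product of arguments of $u$-operators. Since $\sum_jc_j=w[0,1]=2$, the $c_j$ are constants with sum $2$. The same argument applies to $Y$. Hence
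$$X=X_1^u+X_2^u,\qquad Y=Y_1^v+Y_2^v, \tag{2}$$
where $X_1,X_2,Y_1,Y_2$ are nonzero polynomials, not necessarily distinct, with coefficients in $\mathbb N_0$.

The unordered pairs $\{X_1,X_2\}$ and $\{Y_1,Y_2\}$ are determined by the term $w$. Their construction commutes with substituting polynomial terms in ordinary variables for ordinary variables. Moreover,
$$\frac{w[2,1]}{w[1,1]^2}=\frac{X_1^2+X_2^2}{(X_1+X_2)^2}. \tag{3}$$
The right side determines $X_1/X_2+X_2/X_1$, and therefore determines $X_1/X_2$ up to inversion. Similarly, $w[1,2]$ and $w[1,1]$ determine $Y_1/Y_2$ up to inversion.

A *block* of $w$ is a maximal occurrence of a nonconstant subterm containing neither $u$ nor $v$.

**Lemma 13.** *For a good term, $\{X_1,X_2\}$ is either $\{G,H\}$ or $\{P,Q\}$. A good term has at most ten blocks.*

*Proof.* By Lemma 12 and (3), we can order the pairs so that $X_1/X_2=Y_1/Y_2=G/H$. Since $G,H$ are coprime, there are integer polynomials $U,V$ with
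$$(X_1,X_2)=(UG,UH),\qquad (Y_1,Y_2)=(VG,VH).$$
The equality $w[1,1]=L[1,1]$ gives $UV=F$. Both $U$ and $V$ are positive at $(1,\dots,1)$, and $F$ is irreducible. Hence $U=1$ or $U=F$.

Every block survives the rewriting in at least one copy. Since the coefficients $c_j$ above are constants, each ordinary variable lies inside a $u$-operator of $X$ or a $v$-operator of $Y$. The argument of such an operator is a block or a constant, and is a factor of one of the four polynomials in (2). So the product of all blocks divides $X_1X_2Y_1Y_2=F^2G^2H^2$, which has degree $10$. ∎

### Proof of Proposition 10

Call a good term *left* if $\{X_1,X_2\}=\{G,H\}$, and *right* otherwise. Then $L$ is left and $R$ is right. By Lemma 7, it suffices to rule out a $k$-step (1) with $w$ left and $w'$ right.

**Case 1: $s^\sigma$ contains neither $u$ nor $v$.** The same is then true of $t^\sigma$. When all variables are at least $2$, the value of $C$ is strictly increasing in the value of its hole, because $w$ is reduced and has no factorials. Since $w[2,2]=w'[2,2]$, the terms $s^\sigma$ and $t^\sigma$ agree on all inputs $\ge2$. They therefore define the same polynomial. So $w$ and $w'$ have the same $X$, a contradiction.

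**Case 2: $s^\sigma$ contains $u$ or $v$.** In $C$ and in each $\sigma(z)$, replace every maximal nonconstant subterm containing neither $u$, $v$ nor the hole by a fresh ordinary variable. Each replaced subterm is a block of $w$ or an entire $\sigma(z)$. We therefore use variables $z_1,\dots,z_m$ with $m\le k+10$.

We obtain reduced terms
$$\tilde w=\tilde C[s^{\tilde\sigma}],\qquad \tilde w'=\tilde C[t^{\tilde\sigma}],$$
and $\mathbf E\models\tilde w\approx\tilde w'$. Let $\rho$ be the substitution restoring the replaced subterms, so that $\tilde w^\rho=w$ and $(\tilde w')^\rho=w'$.

Both new terms inherit (A1). On polynomials with coefficients in $\mathbb N_0$, the substitution $\rho$ decreases neither the degree nor the largest coefficient. Hence both terms also inherit (A2), and $\tilde w[a,b]$ is small for $a,b\le2$. By Lemma 8(b),
$$\tilde w[a,b]=\tilde w'[a,b]\qquad(a,b\le2).$$

Let $\{\tilde X_1,\tilde X_2\}$ and $\{\tilde X_1',\tilde X_2'\}$ be the pairs of $\tilde w$ and $\tilde w'$. Order the first so that $\tilde X_1^\rho=G$ and $\tilde X_2^\rho=H$. By (3), we can order the second so that
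$$\tilde X_1\tilde X_2'=\tilde X_2\tilde X_1'. \tag{4}$$
Since $w'$ is right, applying $\rho$ to (4) shows that $(\tilde X_1')^\rho=P$.

Because $\tilde X_1^\rho=G$ and all coefficients are nonnegative, $\tilde X_1$ is a linear form, and $\rho$ sends each of its variables to a linear form. Thus $\tilde X_1$ is prime in $\mathbb Q[z_1,\dots,z_m]$. It does not divide $\tilde X_2$, since $G\nmid H$. By (4), it divides $\tilde X_1'$.

Consequently $\tilde X_1'$ vanishes when the variables of $\tilde X_1$ are set to zero, so each of its monomials contains one of those variables. Group its monomials by a choice of such a variable, and apply $\rho$. This expresses $P$ as in Lemma 11, with at most $m$ summands. Hence $n\le4^{k+10}$, a contradiction. ∎

## 6. Proof of Theorem 1

If $©\in\tau$, put $\mathbf M=\mathbf D$; otherwise put $\mathbf M=\mathbf E$. Let $\mathbf A$ be the $\tau$-reduct of $\mathbf M^0$. It is a finite model by Lemmas 4(a) and 5. In the first case it has $66$ elements.

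Suppose that a variety $\mathcal W$ in the stated interval has a basis in $k\ge1$ variables. Since $\mathbf A\in\mathcal W$, this basis is contained in $\mathrm{Id}_k(\mathbf M^0)$. Since $\mathcal W\subseteq\mathsf V(\mathbf N_\tau)$, it implies every identity of $\mathbf N_\tau$.

However, Proposition 9 or Proposition 10 supplies a $0$-free identity of $\mathbf N_\tau$ that does not follow from $\mathrm{Id}_k(\mathbf M)$. By Lemma 4(b), it does not follow from $\mathrm{Id}_k(\mathbf M^0)$ either. This is a contradiction. ∎

## 7. Proof of Theorem 3

We adapt the private-point and random-family method of Wang, Yin and Wang [10] to non-idempotent addition and the extra operations.

For $J\subseteq[n]=\{1,\dots,n\}$, put $x_J=\prod_{i\in J}x_i$. Call a family $\mathcal J$ of subsets of $[n]$ *$k$-sparse* if, in every subfamily of at most $2^k$ members, each member has a *private point*, that is, a point in no other member of the subfamily. Call a reduced term *supported* if it uses only sums, products and constants, and all its monomials are of the form $x_J$ with $J\in\mathcal J$.

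**Lemma 14.** *If $\mathcal J$ is $k$-sparse, then $k$-steps for $\mathbf B^-$ take supported terms to supported terms.*

*Proof.* Consider (1) with $w$ supported. The context defines a polynomial $C[\xi]=p\xi+q$ with $p\ne0$. Since each $\sigma(z)$ is nonconstant, all monomials of $s$ are squarefree. So $s$ has at most $2^k$ monomials.

Select a monomial $\mu$ of $p$, and a monomial $\theta(z)$ of each $\sigma(z)$. As $\nu$ ranges over the monomials of $s$, the products $\mu\nu^\theta$ are the monomials $x_J$ for $J$ in a subfamily $\mathcal J'$ of size at most $2^k$. Choose a private point $i_J$ for each $J\in\mathcal J'$. Each of the sets
$$Z_*=\{i_J:J\in\mathcal J'\},\qquad Z_i=\{i\}\cup\{i_J:J\in\mathcal J',\ i\notin J\}\quad(i\in[n])$$
meets every member of $\mathcal J'$ exactly once.

For one of these sets $Z$, assign $a$ to $x_j$ if $j\in Z$, and $2$ otherwise. Give each variable $z$ of $s$ the value of $2\theta(z)$. Then $\mu s$ has value $a$ in $\mathbf B^-$. Since $\mathbf B^-\models s\approx t$,
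$$\mu t\text{ has value }a. \tag{5}$$

Fix a variable $z$. Make a selection in which $\theta(z)$ contains some $x_i$, and use $Z_i$. Then $z$ has value $a$ or $\infty$, and no variable has value $1$. If $z$ occurred in the reduced term $t$ below an operation other than $+$ or $\cdot$, then $t$ would have value $\infty$, contradicting (5). As $z$ was arbitrary, $t$ uses only sums, products and constants. The same assignments show that its monomials are squarefree.

It follows that each monomial $\eta$ of $p\,t^\sigma$ equals $\mu\nu^\theta$ for some selection and some monomial $\nu$ of $t$. For that selection, (5) shows that $\eta$ has degree exactly $1$ in the variables indexed by each of $Z_*,Z_1,\dots,Z_n$.

From $Z_*$, we see that $\eta$ contains exactly one of the chosen private variables, say $x_{i_{J_0}}$, and contains it once. From $Z_i$, we then see that the exponent of $x_i$ in $\eta$ is $1$ if $i\in J_0$, and $0$ otherwise. Hence $\eta=x_{J_0}$, and $w'$ is supported. ∎

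Now let $\mathbf M$ be as in Theorem 3, put $m=|M|$, and fix $k$. The $\{+,\cdot\}$-reduct of $\mathbf M$ is a finite commutative semiring. Choose an integer $\pi\ge1$ such that $\mathbf M$ satisfies $x^{2\pi}\approx x^\pi$ and $2\pi x\approx\pi x$, where powers and multiples abbreviate repeated products and sums. Put $r=2\pi m$, and choose a multiple $h$ of $\pi$ with $h>2^k(3r+4)$.

For each $S\subseteq[n]$ with $|S|\le r$, sample $n^2$ subsets $Z\subseteq[n]$ of size $h$, uniformly and independently. With probability tending to $1$ as $n\to\infty$, both of the following hold.

1. For every such $S$ and every $W\subseteq[n]$ with $|W|\ge n/(2m)$, some set sampled for $S$ lies in $W$. Indeed, for large $n$ the failure probability is at most $(n+1)^r\,2^n\,(1-(4m)^{-h})^{n^2}$.
2. Any two samples share at most $2r+4$ points. Indeed, there are $O(n^{2r+4})$ pairs, and each fails with probability $O(n^{-2r-5})$.

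Fix such samples for a large $n>r+h$. Let $\mathcal J$ consist of all sets $S\cup Z$ with $Z$ sampled for $S$. Each such $Z$ meets any other member of $\mathcal J$ in at most $3r+4$ points, so $\mathcal J$ is $k$-sparse. Also $[n]\notin\mathcal J$.

We claim that $\mathbf M$ satisfies
$$\sum_{J\in\mathcal J}\pi x_J\ \approx\ \sum_{J\in\mathcal J}\pi x_J+\pi x_{[n]}. \tag{6}$$
Given an assignment in $\mathbf M$, partition $[n]$ by the values of the variables. Form $S$ by keeping every class of size less than $2\pi$. From each other class, keep between $\pi$ and $2\pi-1$ points, their number being congruent to the size of the class modulo $\pi$. Then $|S|\le r$, and $x_S$ has the same value as $x_{[n]}$.

For large $n$, a largest class has at least $n/(2m)$ points outside $S$. These points include a set $Z$ sampled for $S$. Since $\pi\mid h$ and $S$ already has at least $\pi$ points of this class, $x_{S\cup Z}$ also has the same value as $x_{[n]}$. Now $2\pi x\approx\pi x$ gives (6).

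The left side of (6) is supported and the right side is not. By Lemmas 7 and 14, (6) does not follow from $\mathrm{Id}_k(\mathbf B^-)$. By Lemma 4(b), it does not follow from $\mathrm{Id}_k(\mathbf B)$. The hypothesis of Theorem 3 places $\mathrm{Id}_k(\mathbf M)$ inside one of these two sets, so $\mathrm{Id}_k(\mathbf M)$ is not a basis for $\mathbf M$. Since $k$ was arbitrary, $\mathsf V(\mathbf M)$ has infinite rank. ∎
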